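\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\AG}{\mathcal{AG}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\mspan}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Testing Tensor Products of Codes with Small Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Large distance alone does not make a tensor product of codes robustly testable. We show that it does once the codes have small squares. If two linear codes satisfy $\dim(C\star C)\le K\dim(C)$, where $\star$ is the coordinate-wise product, and have relative distance at least $1-1/\mathrm{poly}(K)$, then their tensor product is $1/\mathrm{poly}(K)$-robust. For every fixed $t$, any $t$ such codes have the stronger property of product expansion. Nothing is assumed about the field, the lengths, the rates or the dual distances, and the polynomial relation between $K$ and the distance is necessary. In particular, abstract algebraic geometry codes of dimension $k$ and genus $g$ are product-expanding in any fixed number of directions at length $O(k+g)$. For these codes only the case of two directions and length $\Omega((k+g)^2)$ was known. The proof counts dimensions and uses no algebraic geometry.
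\end{abstract}

\section{Introduction}

This paper connects two features of a linear code: the ``robust testability'' of its tensor products, and the dimension of its ``square''. We recall both and then describe the connection.

The tensor product $C_1\otimes C_2$ of two linear codes is the space of matrices with rows in $C_1$ and columns in $C_2$. It is robustly testable if a matrix whose rows and columns are close to these codes on average must be close to $C_1\otimes C_2$ (Definition~\ref{def:robust}). For three or more codes, applications call for a stronger property known as product expansion. It says that if a sum of codewords placed on axis-parallel lines of a grid has low weight, then the same sum can be obtained using few lines (Definition~\ref{def:pe}).

The square $C\star C$ is the span of all coordinate-wise products of two codewords of $C$. The square of a typical code of dimension $k$ has dimension about $k^2/2$, or else is the whole space. Algebraic codes behave differently. The ratio $\dim(C\star C)/\dim(C)$ is at most $2$ for Reed-Solomon codes, close to $2$ for algebraic geometry (AG) codes of small genus and low rate, and at most $2^v$ for polynomials of bounded degree in $v$ variables. As in additive combinatorics, we call this ratio the \emph{doubling} of $C$.

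Our main result (Theorem~\ref{thm:main}) is that codes of bounded doubling and sufficiently large distance are always robustly testable, and are product-expanding in every fixed number of directions. The codes need not be related to one another, and need not be given by polynomials or curves.

\subsection{Robust Testability and Product Expansion: Earlier Work}

The first robustness theorems were proved for Reed-Solomon codes, on the way to PCPs. Arora and Safra~\cite{AS} needed length cubic in the dimension, and Polishchuk and Spielman~\cite{PS} reduced this to linear. Ben-Sasson and Sudan~\cite{BS} asked whether large distance is the only thing that matters. Valiant~\cite{Val} showed that it is not (see also~\cite{CR,GM}). Positive results then came one family at a time: products with a suitable LDPC factor~\cite{DSW}, random codes~\cite{PK,LZ,KP22,DHLV}, and AG codes~\cite{GSW,GaSe}. Robust pairs of codes are the local ingredient of good locally testable codes and good quantum LDPC codes~\cite{DELLM,PK,LZ,DHLV}.

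Product expansion~\cite{KP22} plays the same part in quantum locally testable codes~\cite{DLV} and in homological products~\cite{GG}. Kalachev~\cite{Kal} showed that for three codes it is strictly stronger than robustness: it can fail for Reed-Solomon codes of rate $1/3$. In any fixed number of directions it is known for locally testable codes~\cite{KP25}, for random codes over very large fields~\cite{KP25,CRS}, and for Reed-Solomon codes whose evaluation sets are random~\cite{LLL} or specially chosen~\cite{GJ,CHLT}. Ding and Hsieh~\cite{DH} recently proved it for triples of AG codes in a range of degrees and genera, using sheaf cohomology on a product of three curves. They left four or more directions open.

For codes of large dual distance, then, the known arguments at constant rate rely on randomness or on the geometry of a particular family. We give a criterion that involves only distance and dimension.

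\subsection{What the Product Property Explains}

Pellikaan~\cite{Pel} and Duursma and K\"otter~\cite{DK} showed that unique decoding of algebraic codes needs little beyond the fact that products of codewords lie in a small space. Garg, Sudan and Wu~\cite{GSW}, whose paper is our starting point, asked how far this product property goes for testing. They axiomatized AG codes (Definition~\ref{def:ag}) and proved robustness at length $n=\Omega((k+g)^2)$, where $k$ is the dimension and $g$ the genus. They noted that this falls short of the Polishchuk-Spielman theorem, whose proof uses unique factorization and resultants, and that their axioms exclude Reed-Muller codes. Garg and Sengupta~\cite{GaSe} then reached constant rate for codes that come from actual curves, by intersection theory on surfaces.

We show that the product property is enough, even in the weak form of bounded doubling. For the codes of~\cite{GSW} this gives product expansion at linear length in any fixed number of directions (Corollary~\ref{cor:ag}). In two directions we also obtain the optimal rate threshold when $g=o(n)$ (Theorem~\ref{thm:two}). The main theorem applies equally to Reed-Muller codes of low degree, and to every puncturing of them that keeps the distance large.

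The idea is as follows. The obstacle to robustness is a sparse nonzero matrix $c$ that is the difference of a matrix with rows in $C_1$ and a matrix with columns in $C_2$. The proofs in~\cite{PS,GSW,GaSe} find one low-degree ``error locator'' $E$ with $Ec=0$, and the hard step is to divide by $E$. We never divide. We consider the space of \emph{all} multiples $Ec$, with $E$ ranging over a tensor code, and estimate its dimension twice. It is large, because codes of large distance can interpolate on much of a sparse set. It is small, because bounded doubling forces each multiple to be determined by a small submatrix. The two estimates are compatible only if $c=0$.

\section{Definitions and Main Results}

Throughout, $\F$ is an arbitrary field and a code is a subspace $C\subseteq\F^X$, with $X$ finite. We write $\|f\|$ for the fraction of points at which $f$ is nonzero, $\delta(f,C)=\min_{h\in C}\|f-h\|$, and $\delta(C)$ for the least $\|f\|$ over nonzero $f\in C$ (with $\delta(\{0\})=1$). For $A,C\subseteq\F^X$ let $A\star C=\mspan\{fh \mid f\in A,\,h\in C\}$. Let $A^m$ be the $m$-fold $\star$-product, with $A^0$ the constant functions.

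For $U\subseteq X$ let $C|_U$ be the restriction of $C$ to $U$, and let $\rk_C(U)=\dim(C|_U)$. This is a subadditive function of $U$. We say that $U$ is \emph{$C$-independent} if $\rk_C(U)=|U|$, and that $U$ \emph{determines} $C$ if $\rk_C(U)=\dim(C)$.

\begin{definition}[Robustness]\label{def:robust}
A pair of codes $C_1\subseteq\F^{X_1}$, $C_2\subseteq\F^{X_2}$ is $\rho$-robust if every $F\in\F^{X_1\times X_2}$ satisfies
\[\rho\cdot\delta(F,C_1\otimes C_2)\le\tfrac12\left[\delta(F,C_1\otimes\F^{X_2})+\delta(F,\F^{X_1}\otimes C_2)\right].\]
\end{definition}

Now let $C_i\subseteq\F^{X_i}$ for $i\in[t]$, and put $n_i=|X_i|$ and $X=X_1\times\dots\times X_t$. For $T\subseteq[t]$ put $X_T=\prod_{i\in T}X_i$. An \emph{$i$-line} is a subset of $X$ obtained by fixing all coordinates but the $i$th. A \emph{line word} is a function on $X$ that is a codeword of $C_i$ on one $i$-line, for some $i$, and is zero elsewhere. The span of the line words is denoted $C_1\boxplus\dots\boxplus C_t$. It is the dual of $C_1^\perp\otimes\dots\otimes C_t^\perp$. For the empty tuple, $X$ is a point and this span is $\{0\}$.

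\begin{definition}[Product Expansion~\cite{KP22}]\label{def:pe}
Charge $n_i/|X|$ for a line word on an $i$-line. For $c\in C_1\boxplus\dots\boxplus C_t$, let $\cost(c)$ be the least total charge of a collection of line words with sum $c$. The tuple $(C_1,\dots,C_t)$ is $\rho$-product-expanding if $\rho\cdot\cost(c)\le\|c\|$ for every such $c$.
\end{definition}

The cost is subadditive, and $\|c\|\le\cost(c)\le t$. We will use the following standard facts, which hold in every direction by symmetry.

\begin{prop}\label{prop:basic}
Let $c\in C_1\boxplus\dots\boxplus C_t$.
\begin{enumerate}
\item The restriction of $c$ to a box $\prod_i X_i'$ lies in $C_1|_{X_1'}\boxplus\dots\boxplus C_t|_{X_t'}$. If $E\in A_1\otimes\dots\otimes A_t$, then $Ec\in(A_1\star C_1)\boxplus\dots\boxplus(A_t\star C_t)$.
\item Let $\lambda$ be a linear functional on $\F^{X_1}$ that vanishes on $C_1$. Applying $\lambda$ to every $1$-line of $c$ gives an element of $C_2\boxplus\dots\boxplus C_t$.
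\item Suppose $X_1'$ determines $C_1$. If the slice $c(x,\cdot)$ lies in $C_2\boxplus\dots\boxplus C_t$ for every $x\in X_1'$, then it does so for every $x\in X_1$.
\item A $\rho$-product-expanding pair with $\rho\le1$ is $(\rho/4)$-robust.
\end{enumerate}
\end{prop}

\begin{proof}
Items 1 and 2 hold for line words, and hence by linearity. For item 3, given $x\in X_1$ there are scalars $\alpha_{x'}$ such that $\lambda(f)=f(x)-\sum_{x'\in X_1'}\alpha_{x'}f(x')$ vanishes on $C_1$. Apply item 2.

For item 4, let $F_1\in C_1\otimes\F^{X_2}$ and $F_2\in\F^{X_1}\otimes C_2$ be nearest to $F$, and let $\epsilon=\|F-F_1\|+\|F-F_2\|$. Group a cheapest decomposition of $F_1-F_2$ by direction as $w_1+w_2$. Then $Q=F_1-w_1=F_2+w_2$ lies in $C_1\otimes C_2$, and $\|F-Q\|\le\epsilon+\epsilon/\rho\le2\epsilon/\rho$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $t$ there is a constant $b$ such that the following holds for every integer $K\ge2$. Let $C_1,\dots,C_t$ be nonzero linear codes over the same field, of any lengths, such that
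\[\dim(C_i\star C_i)\le K\dim(C_i)\qquad\text{and}\qquad\delta(C_i)\ge1-K^{-b}\qquad\text{for all }i.\]
Then $(C_1,\dots,C_t)$ is $K^{-b}$-product-expanding, and so is every tuple of subcodes $C_i'\subseteq C_i$. In particular, when $t=2$ the pair is $(K^{-b}/4)$-robust.
\end{theorem}

For example, evaluate the polynomials of degree at most $k$ in $v$ variables on a finite set $X\subseteq\F^v$. Since $\binom{2k+v}{v}\le2^v\binom{k+v}{v}$, the theorem applies whenever no nonzero such polynomial vanishes on more than a $2^{-bv}$ fraction of $X$. The set $X$ need not contain any lines or grids. Our second example is the class studied in~\cite{GSW}.

\begin{definition}[Abstract AG Codes~\cite{GSW}]\label{def:ag}
The class $\AG(q,n,g)$ consists of the sequences $\C$ of codes $\C(0),\dots,\C(n)\subseteq\F_q^n$ such that $\dim\C(\ell)\ge\ell-g$, every nonzero word of $\C(\ell)$ has at most $\ell$ zeros, and $\C(\ell)\star\C(\ell')\subseteq\C(\ell+\ell')$ whenever $\ell+\ell'\le n$.
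\end{definition}

\begin{corollary}\label{cor:ag}
For every $t$ there is a constant $c_0$ such that if $\C_i\in\AG(q,n_i,g_i)$ and $n_i\ge c_0(\ell_i+g_i+1)$ for all $i\in[t]$, then $(\C_1(\ell_1),\dots,\C_t(\ell_t))$ is $(1/c_0)$-product-expanding.
\end{corollary}

For each $t$, the corollary covers codes of constant rate and linear dual distance on the Garcia-Stichtenoth towers~\cite{GaSt} over any sufficiently large fixed field of square order. For two codes the constants can be made explicit.

\begin{theorem}\label{thm:two}
Let $\C_1,\C_2\in\AG(q,n,g)$. If $\ell_1+\ell_2\le(1-\gamma)n$ and $\gamma n\ge20g+21$, then $(\C_1(\ell_1),\C_2(\ell_2))$ is $(\gamma^2/200)$-product-expanding, and hence $(\gamma^2/800)$-robust.
\end{theorem}

The threshold $\ell_1+\ell_2\approx n$ cannot be raised. A full-length Reed-Solomon code and its dual have $\ell_1+\ell_2=n-2$, and the identity matrix, which has weight $1/n$ and cost at least $1$, lies in $C\boxplus C^\perp$ for every $C$. The distance requirement in Theorem~\ref{thm:main} also has the right form, up to the value of $b$.

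\begin{prop}\label{prop:tight}
For every integer $K\ge6$ and every $\rho>0$ there is a pair of codes over a finite field, each with doubling at most $K$ and relative distance at least $1-3/K$, that is not $\rho$-robust.
\end{prop}

We prove Theorem~\ref{thm:two} first, in Section~\ref{sec:two}, since it shows the dimension count in its simplest form. Section~\ref{sec:main}, which does not depend on it, proves Theorem~\ref{thm:main} and Corollary~\ref{cor:ag}. Section~\ref{sec:tight} proves Proposition~\ref{prop:tight}.

Two limitations should be noted. Our exponent $b$ is doubly exponential in $t$, so the results of~\cite{DH,GJ,CHLT} allow much higher rates for the families that they treat. Also, some quantum applications need the dual codes to expand as well, and our hypotheses cannot give this: if $C^t\ne\F^X$, then $C^\perp\boxplus\dots\boxplus C^\perp$ has a nonzero word supported on the diagonal (see~\cite{DH}).

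\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Definition~\ref{def:ag} says nothing about dual distance. We first recover it, outside a small set of coordinates.

\begin{lemma}\label{lem:interp}
Let $\C\in\AG(q,n,g)$ and $4g+4\le u\le n-2g-1$. There is a set $Z\subseteq[n]$ with $|Z|\le2g+2$ such that every set of at most $u$ points outside $Z$ is $\C(u+2g+1)$-independent.
\end{lemma}

\begin{proof}
Let $A=\C(2g+2)$ and $A'=\C(u-1)$. Call $U$ \emph{thin} if $\rk_A(U)+\rk_{A'}(U)\le|U|$. The empty set is thin, and so is a disjoint union of thin sets. Any $u$ points determine $A'$, so $\rk_{A'}(U)\ge|U|-g-1$ when $|U|\le u$. Any $2g+3$ points determine $A$, so $\rk_A(U)\ge g+2$ when $|U|\ge2g+3$. Hence no thin set has size in $[2g+3,u]$.

Let $Z$ be a largest thin set of size at most $2g+2$. If the lemma fails for $Z$, some nonzero $w$ orthogonal to $A\star A'$ has support $U$ disjoint from $Z$, with $|U|\le u$. The spaces $(wA)|_U$ and $A'|_U$ are orthogonal and have dimensions $\rk_A(U)$ and $\rk_{A'}(U)$. So $U$ is thin, and $|U|\le2g+2$. Then $Z\cup U$ is thin and has size at most $4g+4\le u$, hence at most $2g+2$. This contradicts the choice of $Z$.
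\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:two}}]
Write $C_i=\C_i(\ell_i)$. We call $1$-lines rows and $2$-lines columns. Set
\[h=\lfloor(\gamma n-1)/5\rfloor,\qquad N=n-2h,\qquad p=\ell_1+h+2g+2.\]
Then $h\ge4g+4$, $h\ge\gamma n/10$ and $\ell_1+\ell_2+5h<n$. Consequently
\begin{equation}\label{eq:level}
\ell_2+p+2g+2\le\ell_1+\ell_2+2h<N-h.
\end{equation}
Let $A_1=\C_1(h+2g+1)$ and $A_2=\C_2(p+2g+2)$. Then $A_i\star C_i\subseteq B_i$, where $B_1=\C_1(p-1)$ and $B_2=\C_2(\ell_2+p+2g+2)$.

Let $c\in C_1\boxplus C_2$. If $\|c\|>(h/n)^2$ then $\cost(c)\le2\le200\gamma^{-2}\|c\|$. Otherwise at most $h$ rows and at most $h$ columns have more than $h$ nonzero entries. Choose a set $X$ of $N$ columns and a set $Y$ of $N$ rows that avoid these lines, and that also avoid the exceptional sets of Lemma~\ref{lem:interp} for $(\C_1,h)$ and $(\C_2,p+1)$ respectively. Thus any $h$ points of $X$ are $A_1$-independent, and any $p+1$ points of $Y$ are $A_2$-independent.

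\begin{claim}
The word $c$ vanishes on $X\times Y$.
\end{claim}

\begin{proof}
Let $S$ be the support of $c$ in $X\times Y$, and let $W=\{(Ec)|_{X\times Y}\mid E\in A_1\otimes A_2\}$.

The $p+1$ rows that contain the most points of $S$ contain at least $(p+1)|S|/N$ of them. For each such point, take a word of $A_2$ that isolates its row among these rows, and a word of $A_1$ that isolates the point among the at most $h$ points of $S$ in its row. The tensor product of the two words is nonzero at this point and zero at the others. So $\dim W\ge(p+1)|S|/N$.

The $p$ columns of $X$ that contain the fewest points of $S$ contain at most $p|S|/N$ of them. Suppose $w\in W$ vanishes at these points, and so on these columns. We have $w\in B_1|_X\boxplus B_2|_Y$, and any $p$ points determine $B_1$. By Proposition~\ref{prop:basic}(3), every column of $w$ lies in $B_2|_Y$. Every column also has at least $N-h$ zeros, so $w=0$ by~\eqref{eq:level}. Hence $\dim W\le p|S|/N$. The two bounds force $S=\emptyset$.
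\end{proof}

Write $c=w_1+w_2$, where $w_1$ has rows in $C_1$ and $w_2$ has columns in $C_2$. On $X\times Y$ we have $w_1=-w_2$, so this restriction lies in $C_1|_X\otimes C_2|_Y$ and extends to some $Q\in C_1\otimes C_2$. After replacing $w_1,w_2$ by $w_1-Q,w_2+Q$, both vanish on $X\times Y$. As $N-\ell_i>3h$, the rows of $w_1$ in $Y$ and the columns of $w_2$ in $X$ are zero. Each nonzero row of $w_1$ therefore accounts for more than $3h$ nonzero entries of $c$ in $X\times([n]\setminus Y)$. Each nonzero column of $w_2$ does the same in $([n]\setminus X)\times Y$. So $\cost(c)\le\frac{n}{3h}\|c\|\le200\gamma^{-2}\|c\|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove a more flexible statement, in which only an auxiliary code needs distance close to $1$. Theorem~\ref{thm:main} and Corollary~\ref{cor:ag} are derived from it at the end of the section.

\begin{theorem}\label{thm:mult}
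For every $t$ there are positive integers $m^*,b^*$ such that the following holds for every integer $K\ge2$. Suppose that for each $i\in[t]$ the codes $C_i,A_i\subseteq\F^{X_i}$ satisfy $A_i\neq\{0\}$ and
\[\delta(C_i)\ge1/K,\qquad\delta(A_i)\ge1-K^{-b^*},\qquad\dim(A_i^{m^*}\star C_i)\le K\dim(A_i).\]
Then $(C_1,\dots,C_t)$ is $K^{-b^*}$-product-expanding.
\end{theorem}

Most of the work is in Lemma~\ref{lem:core}, which carries out the dimension count for a class of ``good'' codes. Lemma~\ref{lem:prepare} then shows that the codes of Theorem~\ref{thm:mult} become good after puncturing. Both use the following sampling bound, which is of Vapnik-Chervonenkis type~\cite{VC} and does not depend on the field.

\begin{lemma}\label{lem:sample}
Let $V\subseteq\F^X$ have dimension at most $D$, where $1\le D\le N\le|X|$, and let $X'$ be a uniformly random $N$-element subset of $X$. Each of the following holds with probability at least $9/10$.
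\begin{enumerate}
\item If $0<\gamma\le1$ and $N\ge64D/\gamma^4$, every nonzero $v\in V$ has $\|v|_{X'}\|\ge\delta(V)-\gamma$.
\item If $1-\delta(V)\le(D/(10N))^2$, every nonzero $v\in V$ has fewer than $2D$ zeros in $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=1-\delta(V)$, and draw $x_1,\dots,x_N$ without replacement. For $J\subseteq[N]$ with $|J|<D$, let $v_J$ be a nonzero word of $V$ that vanishes at $(x_j)_{j\in J}$, if there is one, chosen as a function of these points only. There are at most $(eN/D)^D$ sets $J$.

Let $v\in V$ be nonzero. The evaluation functionals at the sampled zeros of $v$ are spanned by fewer than $D$ of them. So for some $J$, the word $v_J$ vanishes at all the sampled zeros of $v$. It is therefore enough to consider the words $v_J$. Given $(x_j)_{j\in J}$, the other points are drawn without replacement from a set in which the zeros of $v_J$ have density at most $\zeta$.

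If item 1 fails for $v_J$, then at least $(\zeta+\gamma)N-D\ge\zeta N+\gamma N/2$ of the other points are zeros. By Hoeffding's inequality for sampling without replacement~\cite{Hoe}, this count exceeds its mean by $z$ with probability at most $\exp(-2z^2/N)$. Also $(eN/D)^D\le\exp(2\sqrt{ND})\le\exp(\gamma^2N/4)$. So the total failure probability is at most $\exp(-\gamma^2N/4)<1/10$.

If item 2 fails for $v_J$, then at least $D$ of the other points are zeros. The total failure probability is at most $(eN/D)^D\binom ND\zeta^D\le(e^2/100)^D<1/10$.
\end{proof}

\subsection{The Dimension Count}

\begin{definition}[Good Codes]\label{def:good}
Let $m\ge0$, $b\ge1$, $K\ge2$ and $d\ge1$ be integers. A code $C\subseteq\F^X$ is $(m,b,K)$-good at scale $d$ if $|X|\ge K^bd$ and there is a code $A\subseteq\F^X$, containing the constant $1$ and called the multiplier, such that
\begin{enumerate}
\item $V=A^m\star C$ has $\dim(V)\le Kd$ and $\delta(V)\ge1/K$;
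\item $\rk_A(U)\ge|U|/K$ for every $U\subseteq X$ with $|U|\le d$.
\end{enumerate}
\end{definition}

Since $1\in A$, we have $C\subseteq A\star C\subseteq\dots\subseteq V$. So goodness is preserved when $m$ or $b$ is decreased. Condition 2 is used through the following consequence.

\begin{lemma}\label{lem:greedy}
Let $A$ satisfy condition 2, and give the points of a nonempty set $U\subseteq X$ nonnegative weights. Some $A$-independent subset of $U$ carries at least a $\frac1K\min\{1,d/|U|\}$ fraction of the weight.
\end{lemma}

\begin{proof}
Let $\omega_1\ge\dots\ge\omega_k$ be the weights of the $k=\min\{d,|U|\}$ heaviest points, and put $\omega_{k+1}=0$. Go through these points in order, keeping each one that raises the rank. At least $j/K$ of the first $j$ are kept. So the weight kept is at least $\sum_j\frac jK(\omega_j-\omega_{j+1})=\frac1K\sum_j\omega_j$.
\end{proof}

In two directions, we could make the support of $c$ sparse by deleting a few rows and columns. In more directions this is impossible, and we must allow supports that contain lines, planes and so on. Fix scales $d_1,\dots,d_t$. A \emph{layer} of type $T\subsetneq[t]$ is a set $L=X_T\times S$, with $S\subseteq X_{[t]\setminus T}$, that meets every $i$-line in at most $d_i$ points for each $i\notin T$. An \emph{$s$-arrangement} is a union of at most $s$ layers. The following facts about an $s$-arrangement $M$ are immediate.
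\begin{itemize}
\item[(A1)] The intersection of $M$ with a box $\prod_iX_i'$ is an $s$-arrangement in that box.
\item[(A2)] Each slice $\{y\mid(x,y)\in M\}$, for $x\in X_1$, is an $s$-arrangement or is all of $X_2\times\dots\times X_t$.
\item[(A3)] If $n_i>sd_i$, every $i$-line contained in $M$ lies in a layer of $M$ whose type contains $i$.
\end{itemize}
For (A3), note that the layers whose types omit $i$ cover at most $sd_i$ points of the line, and that any other layer meeting the line contains it.

A word is \emph{$M$-generated} if it is a sum of line words on lines contained in $M$. The tuple $(C_1,\dots,C_t)$ is \emph{$s$-exact} if, for every $s$-arrangement $M$, every word of $C_1\boxplus\dots\boxplus C_t$ supported in $M$ is $M$-generated. Reducing product expansion to a statement of this kind is an idea of Kalachev and Panteleev~\cite{KP25}, who speak of closed and inner-generated sets. Such sets are also split into maximal axis-parallel subgrids in~\cite{CRS}.

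\begin{lemma}\label{lem:core}
For all $t\ge1$ and $s\ge0$ there are $m,b$ such that, for every $K\ge2$, any $t$ codes that are $(m,b,K)$-good at scales $d_1,\dots,d_t$ form an $s$-exact tuple with respect to these scales.
\end{lemma}

\begin{proof}
We use induction on $t+s$. The case $s=0$ is trivial. If $t=1$, an $s$-arrangement has at most $sd_1$ points, while for $b=s+1$ a nonzero codeword has at least $K^sd_1>sd_1$ nonzero entries.

Let $t\ge2$ and $s\ge1$. Choose $m_0$ and $b_0\ge\max\{s,8\}$ that work for both $(t-1,s)$ and $(t,s-1)$. We prove the lemma with
\[m=m_0+1,\qquad b=t(2b_0+2)+1.\]
Call a code in direction $i$ \emph{admissible} if it is $(m_0,b_0,K^2)$-good at scale $d_i$. Such a code has length greater than $sd_i$, so (A3) applies. By induction, admissible codes in any $t-1$ directions are $s$-exact, and admissible codes in all $t$ directions are $(s-1)$-exact.

We begin with two claims that let us undo a puncturing and pass to a subcode. In both, $B_1,\dots,B_t$ are any admissible codes and $M$ is an $s$-arrangement. Both hold in every direction by symmetry.

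\begin{claim}\label{claim:restrict}
Suppose that $X_1'$ determines $B_1$ and that $B_1|_{X_1'}$ is admissible. Let $X'=X_1'\times X_2\times\dots\times X_t$. If $w\in B_1\boxplus\dots\boxplus B_t$ is supported in $M$ and $w|_{X'}$ is $(M\cap X')$-generated, then $w$ is $M$-generated.
\end{claim}

\begin{proof}
By (A3) applied in $X'$, a $1$-line of $X'$ contained in $M$ extends to a $1$-line of $X$ contained in $M$. So all the line words in the decomposition of $w|_{X'}$ extend to line words on lines of $M$. After subtracting them we may assume that $w|_{X'}=0$. By Proposition~\ref{prop:basic}(3), every slice $w(x,\cdot)$ now lies in $B_2\boxplus\dots\boxplus B_t$. By (A2) and the $s$-exactness of $(B_2,\dots,B_t)$, each slice is a sum of line words on lines of $M$.
\end{proof}

\begin{claim}\label{claim:subcode}
Let $C_1\subseteq B_1$ and $c\in C_1\boxplus B_2\boxplus\dots\boxplus B_t$. If $c$ is $M$-generated for $(B_1,B_2,\dots,B_t)$, then it is $M$-generated for $(C_1,B_2,\dots,B_t)$.
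\end{claim}

\begin{proof}
By (A3), the set $Z=\{y\mid X_1\times\{y\}\subseteq M\}$ is an $s$-arrangement in $X_2\times\dots\times X_t$. Let $f_1,\dots,f_k$ be a basis for a complement of $C_1$ in $B_1$. We can write
\[c=w+\sum_jf_j\otimes z_j+w',\]
where $w$ is a sum of words of $C_1$ on $1$-lines of $M$, each $z_j$ is supported in $Z$, and $w'$ is a sum of line words on lines of $M$ in the other directions. Apply Proposition~\ref{prop:basic}(2) to $c-w-w'$, with a functional that is $1$ on $f_j$ and vanishes on $C_1$ and on the other basis vectors. This gives $z_j\in B_2\boxplus\dots\boxplus B_t$, so $z_j$ is $Z$-generated by $s$-exactness. Hence $f_j\otimes z_j$ is a sum of line words in directions $2,\dots,t$ on lines of $X_1\times Z\subseteq M$.
\end{proof}

Now let $C_i$ be $(m,b,K)$-good with multiplier $A_i$, and from here on put $B_i=A_i\star C_i\supseteq C_i$. Both $C_i$ and $B_i$ are admissible. Let $M=L\cup M'$, where $L=X_T\times S$ is a layer and $M'$ is an $(s-1)$-arrangement. Put $P=[t]\setminus T$, which is nonempty. Let $c\in C_1\boxplus\dots\boxplus C_t$ be supported in $M$. We must show that $c$ is $M$-generated.

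For $y\in S$, let $H_y\subseteq\F^{X_T}$ be the sum of $\boxplus_{i\in T}B_i$ and the space of functions supported in $\{x\mid(x,y)\in M'\}$. For $w\in\F^X$, let $[w]_y$ be the class of $w(\cdot,y)$ in $\F^{X_T}/H_y$. This class records the part of $w$ on $X_T\times\{y\}$ that is explained neither by line words nor by the other layers. By (A3), every line in $M$ lies in $M'$, or lies in $L$ and has its direction in $T$. Therefore
\begin{equation}\label{eq:zero}
w\text{ is $M$-generated for }(B_1,\dots,B_t)\quad\Longrightarrow\quad[w]_y=0\text{ for all }y\in S.
\end{equation}
Write $A_T=\bigotimes_{i\in T}A_i$, with $A_\emptyset=\F$, and define
\[W_y=\{f\cdot c(\cdot,y)+H_y\mid f\in A_T\},\qquad r_y=\dim W_y,\qquad R=\Big(\prod_{i\in P}\frac{d_i}{n_i}\Big)\sum_{y\in S}r_y.\]
The space whose dimension we estimate is
\[W=\big\{([Ec]_y)_{y\in S}\;\big|\;E\in A_1\otimes\dots\otimes A_t\big\}\subseteq\bigoplus_{y\in S}W_y.\]
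We think of $r_y$ as the weight of the point $y$.

\begin{claim}\label{claim:lower}
$\dim W\ge K^{b-t}R$.
\end{claim}

\begin{proof}
Fix $j\in P$. For each $i\in P\setminus\{j\}$ in turn, give $x\in X_i$ the total weight of the remaining points $y\in S$ with $y_i=x$. Choose an $A_i$-independent set $I_i\subseteq X_i$ by Lemma~\ref{lem:greedy}, and discard the points with $y_i\notin I_i$. This keeps at least a $d_i/(Kn_i)$ fraction of the weight. Next, each $j$-line of $X_P$ contains at most $d_j$ remaining points. On each such line, Lemma~\ref{lem:greedy} lets us keep a subset whose $j$th coordinates are $A_j$-independent and which carries at least a $1/K$ fraction of the weight. The resulting set $\Omega\subseteq S$ satisfies
\[\sum_{y\in\Omega}r_y\ge K^{-|P|}\cdot\frac{n_j}{d_j}\cdot R\ge K^{b-t}R.\]
Let $y\in\Omega$. For $i\in P\setminus\{j\}$, take a word of $A_i$ that is $1$ at $y_i$ and $0$ on the rest of $I_i$. Take a word of $A_j$ that does the same among the points of $\Omega$ on the $j$-line through $y$. Their tensor product $h$ is $1$ at $y$ and $0$ on $\Omega\setminus\{y\}$. The words $E=f\otimes h$ with $f\in A_T$ show that $W$ projects onto $\bigoplus_{y\in\Omega}W_y$.
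\end{proof}

For the upper bound we choose a small box. For each $i\in P$ in turn, take a random set $X_i'\subseteq X_i$ of size $K^{2b_0}d_i$, and discard the points $y\in S$ with $y_i\notin X_i'$. Apply Lemma~\ref{lem:sample}(1) to $V_i=A_i^m\star C_i=A_i^{m_0}\star B_i$, with $D=Kd_i$ and $\gamma=1/(2K)$. This is allowed because $K^{2b_0}\ge K^{16}\ge2^{10}K^5$. With probability at least $9/10$, every nonzero word of $V_i$ has relative weight at least $1/(2K)\ge K^{-2}$ on $X_i'$. In that case $X_i'$ determines $B_i$, and $B_i|_{X_i'}$ is admissible. By Markov's inequality, with probability at least $1/2$ we keep at most a $2|X_i'|/n_i$ fraction of the remaining weight. Fix a set $X_i'$ for which both events occur. At the end, $S'=S\cap\prod_{i\in P}X_i'$ satisfies
\begin{equation}\label{eq:box}
\sum_{y\in S'}r_y\le K^{t(2b_0+1)}R=K^{b-t-1}R.
\end{equation}

\begin{claim}\label{claim:upper}
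If $w\in B_1\boxplus\dots\boxplus B_t$ is supported in $M$ and $[w]_y=0$ for all $y\in S'$, then $w$ is $M$-generated for $(B_1,\dots,B_t)$.
\end{claim}

\begin{proof}
Let $X'=X_T\times\prod_{i\in P}X_i'$. By the definition of $H_y$, after subtracting line words on lines of $L$ we may assume that $w|_{X'}$ is supported in $M'\cap X'$. The codes restricted to $X'$ are admissible, hence $(s-1)$-exact. So $w|_{X'}$ is $(M'\cap X')$-generated, and in particular $(M\cap X')$-generated. Now apply Claim~\ref{claim:restrict} once for each $i\in P$, each time enlarging one side of the box from $X_i'$ to $X_i$.
\end{proof}

Each multiple $Ec$ lies in $B_1\boxplus\dots\boxplus B_t$ and is supported in $M$. By Claim~\ref{claim:upper} and~\eqref{eq:zero}, an element of $W$ whose components in $S'$ vanish is zero. So $\dim W\le K^{b-t-1}R$ by~\eqref{eq:box}. Together with Claim~\ref{claim:lower}, this gives $R=0$ and $W=\{0\}$.

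Taking $E=1$, we get $[c]_y=0$ for all $y\in S$. By Claim~\ref{claim:upper}, $c$ is $M$-generated for $(B_1,\dots,B_t)$. Finally, Claim~\ref{claim:subcode} lets us replace $B_i$ by $C_i$ one direction at a time, since all the intermediate tuples are admissible. This proves Lemma~\ref{lem:core}.
\end{proof}

\subsection{Puncturing to a Good Code}

The hypotheses of Theorem~\ref{thm:mult} allow $A^m\star C$ to have words of very low weight, and allow the rate to be arbitrarily small. The next lemma removes both difficulties.

\begin{lemma}\label{lem:prepare}
Given $m\ge0$, $b\ge1$ and $K\ge2$, put $a=\max\{7b+1,31\}$ and $\eta=K^{-2a-8}$. Let $C,A\subseteq\F^X$, with $d=\dim(A)\ge1$ and $n=|X|\ge2K^ad$, satisfy
\[\delta(C)\ge1/K,\qquad\delta(A)\ge1-\eta,\qquad\dim(A^{m+1}\star C)\le Kd.\]
Then for every $\omega:X\to\mathbb{R}_{\ge0}$ there is a set $X'\subseteq X$ of size at most $K^ad$ such that $X'$ determines $C$, the code $C|_{X'}$ is $(m,b,K^7)$-good at scale $d$, and the average of $\omega$ on $X'$ is at most $8$ times its average on $X$.
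\end{lemma}

\begin{proof}
Let $Y_0$ be the support of a nonzero word of $A$. Restrict $A$ to $Y_0$ and divide it by that word. The new code, still called $A$, contains $1$ and has dimension $d$, and its nonzero words have at most $\eta n$ zeros. Put $V=A^m\star C|_{Y_0}$. Then $C|_{Y_0}\subseteq V\subseteq A\star V$ and $\dim(A\star V)\le Kd$.

\emph{Removing light words.} Let $\beta=K^{-5}\ge\eta$. As long as $V|_{Y_j}$ has a nonzero word $v$ whose support $U_j$ has size at most $\beta n$, set $Y_{j+1}=Y_j\setminus U_j$. The subspace $v\cdot A|_{Y_j}$ of $(A\star V)|_{Y_j}$ has dimension $\rk_A(U_j)$ and vanishes on $Y_{j+1}$. Hence
\[\sum_j\rk_A(U_j)\le\dim(A\star V)\le Kd.\]
Split the sequence $U_0,U_1,\dots$ into consecutive groups, closing a group as soon as its union has more than $\beta n$ points. The union of a closed group has at most $2\beta n$ points and determines $A$, so the group contributes at least $d$ to the sum. There are thus at most $K$ closed groups. The final set $Y$ satisfies
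\[|X\setminus Y|\le\eta n+(2K+1)\beta n\le3K^{-4}n<n/K.\]
So $|Y|>n/2$, and $Y$ determines both $C$ and $A$. Moreover $\delta(V|_Y)\ge K^{-5}$ and $\delta(A|_Y)\ge1-2\eta$.

\emph{Sampling.} Let $N=K^ad$. Apply Lemma~\ref{lem:sample}(1) to $V|_Y$ with $D=Kd$ and $\gamma=K^{-6}$, which is allowed since $K^a\ge64K^{25}$. Apply Lemma~\ref{lem:sample}(2) to $A|_Y$ with $D=d$, which is allowed since $2\eta\le K^{-2a}/100$. Together with Markov's inequality, these give an $N$-element set $Y'\subseteq Y$ with three properties. Every nonzero word of $V|_Y$ has at least $K^{-6}N$ nonzero entries in $Y'$. Any $2d$ points of $Y'$ determine $A$. The average of $\omega$ on $Y'$ is at most twice its average on $Y$.

\emph{Removing sets of low rank.} As long as possible, delete from $Y'$ a set $U$ with $|U|\le d$ and $\rk_A(U)<|U|/3$. Fewer than $2d$ points are deleted. Otherwise, at the first moment when $2d$ or more are gone, fewer than $3d$ are gone, and they form a set of rank less than $d$ that determines $A$.

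Let $X'$ be what remains. It satisfies condition 2 of Definition~\ref{def:good} with $K^7$ in place of $K$, and $|X'|\ge N/2\ge K^{7b}d$. Every nonzero word of $V|_Y$ has at least $K^{-6}N-2d\ge K^{-7}N$ nonzero entries in $X'$. This gives condition 1, and shows that $X'$ determines $C$. Each of the three steps at most doubles the average of $\omega$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:mult}}]
Choose $m,b$ so that Lemma~\ref{lem:core} holds for $s=2^t$ and every number of directions up to $t$. Let $a$ be as in Lemma~\ref{lem:prepare}. We take $m^*=m+1$ and $b^*\ge2a+8$.

We may assume that $n_i\ge2K^a\dim(A_i)$ for all $i$. Indeed, repeating every coordinate $r$ times changes none of the hypotheses, and product expansion of the repeated codes implies it for the original ones. To see this, lift a word to the larger grid, which preserves its relative weight, and take a cheapest decomposition. Then keep one uniformly random copy of each coordinate. Each line survives with probability $r^{1-t}$ and its charge grows by a factor $r^{t-1}$, so the expected total charge is unchanged.

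Call a code \emph{raw} if it satisfies the hypotheses of Lemma~\ref{lem:prepare} for some $A$. Call it \emph{prepared} if it is $(m,b,K^7)$-good at some scale $d$ and has length at most $K^ad$. Define
\[\Lambda_0=t2^tK^{at},\qquad\Lambda_j=17\Lambda_{j-1}^2.\]
We show by induction on $j$ that $\cost(c)\le\Lambda_j\|c\|$ for all $c\in C_1\boxplus\dots\boxplus C_u$, whenever $u\le t$, at most $j$ of the codes are raw, and the others are prepared. Since $\Lambda_t\le(17\Lambda_0)^{2^t}\le K^{b^*}$ for a suitable $b^*$ depending only on $t$, this proves the theorem. The case $u=0$ is trivial.

Let $j=0$, and put $\theta=K^{-a}$, so that $\theta n_i\le d_i$. If $\|c\|\ge\theta^u$, then $\cost(c)\le u\le\Lambda_0\|c\|$. So assume $\|c\|<\theta^u$. Call a set $X_T\times\{y\}$, with $T\subseteq[u]$, a \emph{heavy flat of type $T$} if $c$ is nonzero on at least a $\theta^{|T|}$ fraction of it. Every point of the support of $c$ is a heavy flat, and the whole grid is not. Let $L_T$ be the union of the heavy flats of type $T$ that lie in no larger heavy flat.

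Each $L_T$ is a layer. For if an $i$-line with $i\notin T$ met $L_T$ in more than $d_i\ge\theta n_i$ points, the flat of type $T\cup\{i\}$ through that line would be heavy. Also $L_T$ has density at most $\theta^{-|T|}\|c\|$. So $M=\bigcup_{T\subsetneq[u]}L_T$ is a $2^t$-arrangement of density at most $2^t\theta^{-t}\|c\|$ that contains the support of $c$. By Lemma~\ref{lem:core}, $c$ is $M$-generated. In each direction, the lines of $M$ have total charge at most the density of $M$. Hence $\cost(c)\le\Lambda_0\|c\|$.

Now let $j\ge1$, write $\Lambda=\Lambda_{j-1}$, and suppose that $C_1$ is one of the raw codes. (A transfer from punctured codes, for three directions, is also used in~\cite{DH}.) Apply Lemma~\ref{lem:prepare} to $C_1$ with $\omega(x)=\|c(x,\cdot)\|$ to get a set $X_1'$. Let $c'$ be the restriction of $c$ to $X_1'\times X_2\times\dots\times X_u$. Since $C_1|_{X_1'}$ is prepared,
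\[\cost(c')\le\Lambda\|c'\|\le8\Lambda\|c\|.\]
In a cheapest decomposition of $c'$, extend the line words of direction $1$ to codewords of $C_1$, and let $w$ be their sum. A $1$-line has the same charge in both grids, so $\|w\|\le\cost(w)\le8\Lambda\|c\|$. The slices of $c-w$ at points of $X_1'$ lie in $C_2\boxplus\dots\boxplus C_u$, so by Proposition~\ref{prop:basic}(3) all its slices do. Applying the induction hypothesis to each slice gives $\cost(c-w)\le\Lambda\|c-w\|\le\Lambda(1+8\Lambda)\|c\|$. In total, $\cost(c)\le17\Lambda^2\|c\|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We need to pass from squares to higher products. This is Petridis's proof of Pl\"unnecke's inequality~\cite{Pet}, which Lecouvey~\cite{Lec} adapted to subspaces. We include it to show that zero divisors cause no trouble.

Let $C$ be one of the $C_i$. Choose a nonzero subspace $A\subseteq C$ that minimizes $\kappa=\dim(A\star C)/\dim(A)$. Then $\kappa\le K$. We claim that every code $G$ satisfies
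\[\dim(G\star A\star C)\le\kappa\dim(G\star A).\]
Use induction on $\dim(G)$. Write $G=G'+\mspan\{h\}$, and let $A'=\{f\in A\mid hf\in G'\star A\}$. Passing from $G'$ to $G$ raises the right side by $\kappa(\dim A-\dim A')$. Multiplication by $h$ maps $A\star C$ onto $(G\star A\star C)/(G'\star A\star C)$ and sends $A'\star C$ to zero. So the left side rises by at most $\dim(A\star C)-\dim(A'\star C)$. By the minimality of $\kappa$, this is at most $\kappa(\dim A-\dim A')$, which proves the claim.

Taking $G=C^0,C^1,\dots$ in turn and using $A\subseteq C$, we get
\[\dim(A^{m^*}\star C)\le\dim(A\star C^{m^*})\le K^{m^*}\dim(A).\]
Also $\delta(A)\ge\delta(C)$. So for $b=m^*b^*$, Theorem~\ref{thm:mult} applies with $K^{m^*}$ in place of $K$, to the codes $C_i$ and to any subcodes of them. The statement about robustness follows from Proposition~\ref{prop:basic}(4).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:ag}}]
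Let $\ell_i'=\ell_i+2g_i+1$ and $A_i=\C_i(\ell_i')$, so that $\dim(A_i)\ge\ell_i'/2$. For large $c_0$ we have $m^*\ell_i'+\ell_i<n_i$. Then $A_i^{m^*}\star\C_i(\ell_i)$ lies in $\C_i(m^*\ell_i'+\ell_i)$, which has dimension at most $(m^*+1)\ell_i'$ by the Singleton bound. Both $A_i$ and $\C_i(\ell_i)$ have relative distance at least $1-2/c_0$. So Theorem~\ref{thm:mult} applies with $K=2(m^*+1)$ once $c_0\ge2K^{b^*}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:tight}}\label{sec:tight}

The example is in the spirit of~\cite{Val,GM}. We start from the identity matrix in $C_0\boxplus C_0^\perp$, and raise the distance of both codes with a sparse matrix, as in~\cite{ABNNR}.

Let $k$ be large, $n=Kk$ and $h=\lceil\log_2(44K)\rceil$. Let $C_0$ be a Reed-Solomon code of length $2k$ and dimension $k$ over a finite field. Nonzero words of $C_0$ and of $C_0^\perp$ have fewer than $k$ zeros, and this stays true over extension fields. Let $G$ be an $n\times2k$ matrix whose first $2k$ rows form the identity. Each other row has as its support $h$ positions drawn independently and uniformly, and has distinct indeterminates as its nonzero entries.

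The probability that some $k$ of the random supports fit inside $k$ positions is at most $4^k\binom nk2^{-hk}\le(4eK2^{-h})^k<1/4$. Two distinct rows have intersecting supports with probability at most $h^2/(2k)$. So we can fix the supports such that any $k$ of the random ones cover more than $k$ positions, and such that $c=GG^{\mathsf T}$ has $\|c\|\le2/n+h^2/k$.

We claim that no nonzero word of $C_0$ is annihilated by $2k$ of the random rows. Otherwise these rows, as functionals on $C_0$, are spanned by fewer than $k$ of them. Choose a nonzero $v\in C_0$ that is annihilated by the spanning rows and whose entries involve only their indeterminates. The other rows, of which there are more than $k$, also annihilate $v$, so $v$ vanishes on their supports. This gives $v$ more than $k$ zeros, a contradiction. The same argument applies to $C_0^\perp$. These statements say that finitely many minors are nonzero polynomials, so they survive a suitable substitution of values from a large finite extension field.

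The codes $C_1=GC_0$ and $C_2=GC_0^\perp$ have rate $1/K$, hence doubling at most $K$. Their nonzero words have fewer than $3k$ zeros, so $\delta(C_i)\ge1-3/K\ge1/2$. The identity matrix lies in $C_0\boxplus C_0^\perp$, so $c=F_1-F_2$ for some $F_1\in C_1\otimes\F^n$ and $F_2\in\F^n\otimes C_2$.

For any $Q\in C_1\otimes C_2$ we have $c=(F_1-Q)-(F_2-Q)$. Since $\rank(c)=2k$, the nonzero rows of $F_1-Q$ and the nonzero columns of $F_2-Q$ number at least $2k$ in total. So $\|F_1-Q\|+\|F_2-Q\|\ge1/K$, and therefore $\delta(F_1,C_1\otimes C_2)\ge(1/K-\|c\|)/2$. On the other hand, the right side of Definition~\ref{def:robust} for $F=F_1$ is at most $\|c\|/2$. Since $\|c\|\to0$ as $k\to\infty$, the pair is not $\rho$-robust for large $k$. \qed

\end{document}
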